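\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\N}{\mathbb{N}^{n+1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title[Locally constrained flows of Hessian quotient type]
{Singularities of locally constrained flows of Hessian quotient type in space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

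\begin{abstract}
We study the locally constrained curvature flow driven by $E_k/E_{k-1}$ in
space forms. Its convergence for strictly convex hypersurfaces of the sphere
was left open by Chen, Guan, Li and Scheuer. We show that convergence fails for
every $2\leq k\leq n$ and in every space form: arbitrarily close to any convex
body containing the origin in its interior, there are smooth strictly convex
hypersurfaces whose curvature blows up in arbitrarily short time. As a
consequence, the Brendle-Guan-Li flow in the sphere does not preserve
convexity. In Euclidean space, and in the sphere under an explicit pinching of
the radii, we continue the solution through its singularities to a round
sphere. Both parts rest on the ellipticity and concavity of the Hessian
quotient beyond the cone in which the problem is posed.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq2$ and let $\N$ be hyperbolic space, Euclidean space or an open
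hemisphere, with curvature $\eps=-1,0,1$ respectively. Fix an origin $o$, which
is the pole when $\eps=1$. The metric is $d\rho^2+\lambda(\rho)^2g_{\Sn}$ with
$\lambda=\sinh\rho$, $\rho$ or $\sin\rho$. For a closed hypersurface with outer
normal $\nu$ and principal curvatures $\kappa_1\geq\dots\geq\kappa_n$, put
\[
V=\lambda\partial_\rho,\qquad u=\langle V,\nu\rangle,
\]
and let $E_j$ be the normalized $j$-th elementary symmetric function. Strictly
convex will always mean smooth with $\kappa_n>0$. We consider the flow
\begin{equation}\label{flow}
\partial_tX=\big(\lambda'-uF\big)\nu,\qquad
F=\Big(\frac{E_k(\kappa)}{E_l(\kappa)}\Big)^{\frac1{k-l}},\qquad 0\leq l<k\leq n.
\end{equation}
The main case is $l=k-1$. Then the Minkowski formula shows that the
quermassintegral $W_{k-1}$ is constant in time, and the flow was designed by
Guan and Li to prove the Alexandrov-Fenchel inequalities (see the survey
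\cite{GL21}). The known results are the following.

\begin{itemize}
\item For $k=1$, Guan-Li \cite{GL15} proved that every star-shaped hypersurface
converges to a geodesic sphere. For $l=0$ and $\eps=0$, convergence of strictly
convex hypersurfaces was proved by Wei-Xiong \cite{WX22}.
\item For $l=k-1\geq1$ and $\eps=0$, the flow of convex hypersurfaces was
studied through its support function by Guan-Li \cite{GL18}.
\item For $l=k-1\geq1$ and $\eps=1$, Chen-Guan-Li-Scheuer \cite{CGLS} collected
the available a priori estimates for strictly convex solutions. An upper bound
for the curvature was missing, and they proposed the convergence of the flow
as an open problem.
\item In the sphere, polarity turns \eqref{flow} with $l=k-1$ into the flow of
Brendle-Guan-Li \cite{BGL},
\begin{equation}\label{BGL}
\partial_tX=\Big(\lambda'\frac{E_{m-1}(\kappa)}{E_m(\kappa)}-u\Big)\nu,
\qquad m=n-k+1 .
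\end{equation}
This flow converges for horo-convex hypersurfaces, by Hu-Li-Wei \cite{HLW} in
hyperbolic space and by Pan-Scheuer \cite{PS} in the sphere.
\end{itemize}

The Alexandrov-Fenchel inequalities for convex bodies have recently been
established by Luo-Wei-Zhou \cite{LWZ} in the sphere and by Wei-Zhang \cite{WZ}
in hyperbolic space. As far as we know, the question about the flow itself has
remained open.

\begin{question}\label{Q}
Let $l=k-1\geq1$. Does \eqref{flow} have a smooth solution for all time, which
converges to a geodesic sphere, for every strictly convex initial hypersurface
enclosing $o$?
\end{question}

The answer is negative for every $n$, $k$ and $\eps$, and the counterexamples
are dense.

\begin{theorem}\label{Main}
Let $1\leq l<k\leq n$, let $K\subset\N$ be a compact convex set with $o$ in its
interior, and let $\delta>0$. There is a nonempty $C^\infty$-open set of
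strictly convex hypersurfaces $M_0$, each enclosing $o$ and bounding a body at
Hausdorff distance less than $\delta$ from $K$, with the following property.
The maximal smooth solution $M_t$ of \eqref{flow} exists on an interval $[0,T)$
with $T<\delta$, and
\begin{equation}\label{rate}
\max_{M_t}\kappa_1\geq\frac{c}{T-t}\qquad\mbox{for some } c>0,
\end{equation}
while $\kappa_2,\dots,\kappa_n$, $F$ and $u$ stay between two positive
constants.
\end{theorem}

Taking $K$ to be a ball centred at $o$, we see that singularities occur
arbitrarily $C^1$-close to a stationary solution. In particular the curvature
estimate sought in \cite{CGLS} is false. Convex hypersurfaces are star-shaped
and $k$-convex, so the version of Question \ref{Q} for that larger class has a
negative answer too. By polarity we also obtain the following.

\begin{corollary}\label{Cor}
Let $\eps=1$ and $1\leq m\leq n-1$. For $K$ and $\delta$ as in Theorem
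\ref{Main}, there is a strictly convex hypersurface, bounding a body at
Hausdorff distance less than $\delta$ from $K$, from which the solution of
\eqref{BGL} is smooth on an interval $[0,\tau]$, $\tau<\delta$, and has a
negative principal curvature at time $\tau$.
\end{corollary}

Our second theorem says that the singularities can be crossed. Here the support
function is taken in the projective model of $\N$, where \eqref{flow} becomes
the scalar equation \eqref{PDE} below.

\begin{theorem}\label{Main2}
Let $l=k-1\geq1$ and let $M_0$ be a strictly convex hypersurface enclosing $o$,
with $0<\rho_-\leq\rho\leq\rho_+$ on $M_0$. Assume that $\eps=0$, or that
$\eps=1$, $\rho_+<\pi/2$ and
\begin{equation}\label{pinch}
\sin^2\rho_+-\sin^2\rho_-<\tfrac14\sin\rho_-\cos\rho_+ .
\end{equation}
Then the solution of \eqref{PDE} starting from the support function of $M_0$ is
smooth for all time and converges exponentially in $C^\infty$ to a positive
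constant. In particular, for large $t$ it again describes a strictly convex
solution of \eqref{flow}, which converges to a geodesic sphere centred at $o$.
\end{theorem}

Condition \eqref{pinch} holds near every centred sphere, so it covers the
singular examples found there. It also holds for any given shape that has been
scaled down enough. We do not know whether \eqref{pinch} can be dropped.
Equivalently, we do not decide whether \eqref{BGL} converges from every
strictly convex hypersurface of the sphere once it is allowed to lose
convexity.

\begin{remark}
The result of \cite{GL18} is usually quoted as an affirmative answer to
Question \ref{Q} for $\eps=0$. By Theorem \ref{Main}, such a statement can hold
only for the support function, and not for the hypersurfaces. Remark \ref{disc}
gives a short computation which exhibits the difference. Understood in this
way, the Euclidean case of Theorem \ref{Main2} is due to Guan and Li. We
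include it because the same proof covers it.
\end{remark}

Our starting point is the treatment of Krylov type equations by Chen \cite{Ch},
which follows Guan-Zhang \cite{GZ} and uses a concavity theorem of
Huisken-Sinestrari \cite{HS}. There an equation naturally posed in the
G{\aa}rding cone $\Gamma_k$ is rewritten in terms of $\sigma_k/\sigma_{k-1}$.
This operator is still elliptic and concave in the larger cone $\Gamma_{k-1}$,
so solutions can be followed across $\partial\Gamma_k$. We apply the same idea
to the principal radii $r_i=1/\kappa_i$, for which the natural cone is
$\Gamma_n$.

\begin{fact}\label{fact}
As a function of the radii, $1/F$ is a Hessian quotient of order $n-l$. If
$l\geq1$, the flow \eqref{flow} is therefore strictly parabolic and concave in
the cone $\Gamma_{n-l}$, which contains every point of $\partial\Gamma_n$ at
which exactly one radius vanishes.
\end{fact}

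Thus an edge of a convex body is a regular point of the equation, and we can
compute the velocity of the vanishing radius there. The main step is to show
that this velocity is negative somewhere on the edge produced by \emph{any}
hyperplane cut. This follows from the Minkowski formula on the edge, a closed
hypersurface of the cutting hyperplane. Stability of the extended equation then
passes the loss of convexity of the support function to strictly convex data.
Singular examples have been produced from support functions before, by
Andrews-McCoy-Zheng \cite{AMZ} for contracting flows and by Guan-Ren-Wang
\cite{GRW} for prescribed curvature quotients. The last step of our argument
follows their strategy.

For Theorem \ref{Main2} we prove a priori estimates in the whole of $\Gamma_m$.
As in \cite{Ch}, they rely on the Newton inequality, which requires no sign for
$E_{m+1}$. The delicate one is the upper bound for $F$ in the sphere. Outside
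$\Gamma_{m+1}$ its evolution contains an unbounded term of the wrong sign, and
we remove it with a test function involving both $\lambda'$ and $u$.

\section{Preliminaries}

\subsection{Basic properties of elementary symmetric functions}

For $r\in\R^n$ let $E_j(r)=\sigma_j(r)/\binom nj$ and $E_0=1$. The G{\aa}rding
cone $\Gamma_j=\{E_1>0,\dots,E_j>0\}$ is open and convex, and so is the set of
symmetric matrices with eigenvalues in $\Gamma_j$. The next two propositions
are standard; see \cite{Lie} and \cite[Section 2]{Ch}.

\begin{proposition}\label{Newton}
For all $r\in\R^n$ and $1\leq j\leq n-1$ we have $E_{j-1}E_{j+1}\leq E_j^2$.
Consequently $E_1\geq E_2/E_1\geq\dots\geq E_j/E_{j-1}$ in $\Gamma_j$, for
$1\leq j\leq n$.
\end{proposition}

\begin{proposition}\label{EllCon}
For $0\leq i<j\leq n$, the function $(E_j/E_i)^{1/(j-i)}$ is concave and has
positive partial derivatives in $\Gamma_j$. As a function of a symmetric
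matrix, it is smooth and concave with positive definite gradient.
\end{proposition}

From now on $1\leq l<k\leq n$, and we write
\[
m=n-l\leq n-1,\qquad
P(r)=\Big(\frac{E_{n-l}(r)}{E_{n-k}(r)}\Big)^{\frac1{k-l}},\qquad r\in\Gamma_m .
\]
If $r_i=1/\kappa_i>0$, then $E_j(\kappa)=E_{n-j}(r)/E_n(r)$, and hence
$F(\kappa)=1/P(r)$.

\begin{lemma}\label{edgeF}
Let $\mu_1,\dots,\mu_{n-1}>0$, and let $\hat E_j$ denote the normalized
elementary symmetric functions of $n-1$ variables. Then
$r=(0,\mu_1^{-1},\dots,\mu_{n-1}^{-1})$ lies in $\Gamma_m$, and
\[
\frac1{P(r)}=\gamma\Big(\frac{\hat E_{k-1}(\mu)}{\hat E_{l-1}(\mu)}\Big)^{\frac1{k-l}},
\qquad \gamma=\Big(\frac kl\Big)^{\frac1{k-l}}>1 .
\]
\end{lemma}

\begin{proof}
For $1\leq j\leq n$ we have
$E_{n-j}(r)=\frac jn\hat E_{n-j}(\mu^{-1})
=\frac jn\hat E_{j-1}(\mu)/\hat E_{n-1}(\mu)>0$.
Take $j=k$ and $j=l$.
\end{proof}

\begin{lemma}\label{traces}
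Let $l=k-1$, so that $P=E_m/E_{m-1}$. Put $\cP=\sum_i\partial_iP$ and
$\cQ=\sum_ir_i^2\,\partial_iP$. In $\Gamma_m$ we have
\[
1\leq\cP\leq m,\qquad \cQ\geq P^2,\qquad E_j\geq P^j\quad(1\leq j\leq m).
\]
\end{lemma}

\begin{proof}
The identities $\sum_i\partial_iE_j=jE_{j-1}$ and
$\sum_ir_i^2\partial_iE_j=nE_1E_j-(n-j)E_{j+1}$ give, with $E_{-1}=0$,
\[
\cP=m-(m-1)\frac{E_mE_{m-2}}{E_{m-1}^2},\qquad
\cQ=P^2+(n-m)\frac{E_m^2-E_{m-1}E_{m+1}}{E_{m-1}^2}.
\]
All three claims now follow from Proposition \ref{Newton}.
\end{proof}

\subsection{The ellipticity and concavity}

We use the projective model of $\N$. It is the set
$\{x\in\R^{n+1}:1+\eps|x|^2>0\}$, with $o=0$ and metric
\[
\bar g=\frac1{1+\eps|x|^2}\Big(|dx|^2-\eps\frac{(x\cdot dx)^2}{1+\eps|x|^2}\Big).
\]
Geodesics are straight lines, so convexity has its Euclidean meaning. Let
$\bar\nabla$ be the connection of $\Sn$. To a function $h(z)$ on $\Sn$ we attach
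\begin{gather*}
x=hz+\bar\nabla h,\qquad R[h]=\bar\nabla^2h+h\,g_{\Sn},\\
w=\frac1{\sqrt{1+\eps|x|^2}},\qquad y=\frac h{\sqrt{1+\eps h^2}},\qquad
\Lambda=\sqrt{(1+\eps|x|^2)(1+\eps h^2)},\\
B=\sqrt{\frac{1+\eps h^2}{1+\eps|x|^2}}\,
\Big(I-\eps\frac{\bar\nabla h\otimes\bar\nabla h}{1+\eps|x|^2}\Big).
\end{gather*}
Where $1+\eps|x|^2>0$ the matrix $B$ is positive definite, and we denote by $r$
the eigenvalues of $B^{1/2}R[h]B^{1/2}$. Since
$\bar g^{-1}=(1+\eps|x|^2)(I+\eps\,x\otimes x)$, the number $\Lambda$ is the
$\bar g$-length of the covector $z$ at the point $x$.

Functions on $\Sn$ are extended to $\R^{n+1}\setminus\{0\}$ with homogeneity
one. The Euclidean Hessian $D^2h(z)$ then equals $R[h]$ on $z^\perp$ and
annihilates $z$.

Suppose that $h$ is the Euclidean support function of a strictly convex
hypersurface, so that $R[h]>0$. The hypersurface is parametrized by
$z\mapsto x$, and $dx=R[h]$. Its second fundamental form in $\N$ is
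$R[h]/\Lambda$ and its metric is $R[h]BR[h]/\Lambda$. Hence the $r_i$ are its
principal radii. Moreover $\lambda'=w$, $u=y$, and the normal velocity of a
family of such hypersurfaces is $h_t/\Lambda$. (For these formulas see
\cite[Section 5]{AW} or \cite[Section 3]{WYZ}, where $\eps=-1$; only the sign
of $\eps$ changes in the sphere.) Therefore, for strictly convex hypersurfaces,
\eqref{flow} is equivalent to
\begin{equation}\label{PDE}
h_t=\Phi[h]:=\Lambda f,\qquad f=w-\frac y{P(r)} .
\end{equation}

\begin{definition}
A smooth function $h$ is \emph{admissible} if $h>0$, $1+\eps|x|^2>0$ and
$r\in\Gamma_m$. It need not be a support function.
\end{definition}

\begin{lemma}\label{local}
At admissible functions, \eqref{PDE} is strictly parabolic and concave in
$\bar\nabla^2h$. Every admissible $h_*$ is the initial value of a unique smooth
admissible solution on some interval $[0,\tau_0]$. The solutions starting from
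smooth functions close to $h_*$ in $C^3(\Sn)$ also exist on $[0,\tau_0]$, and
they depend continuously on the initial value in $C^0([0,\tau_0],C^2(\Sn))$.
\end{lemma}

\begin{proof}
The quantities $\Lambda,w,y,B$ are positive and depend only on $h$ and
$\bar\nabla h$, so the first claim follows from Proposition \ref{EllCon}. Short
time existence, uniqueness and smoothness are then standard \cite{Lie}. The map
$h\mapsto(h_t-\Phi[h],h(\cdot,0))$ is $C^1$ from an open subset of
$C^{2+\alpha,1+\alpha/2}$ to $C^{\alpha,\alpha/2}\times C^{2+\alpha}$. Its
derivative at the solution is invertible by the linear Schauder theory. The
inverse function theorem gives the last claim.
\end{proof}

\subsection{Some key lemmas}

In this subsection $\eps\in\{0,1\}$ and $l=k-1$. If $\eps=1$, we associate with
$h$ the two maps from $\Sn$ to $\mathbb{S}^{n+1}\subset\R^{n+2}$ given by
\[
X=\frac{(x,1)}{\sqrt{1+|x|^2}},\qquad Y=\frac{(z,-h)}{\sqrt{1+h^2}} .
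\]
Here $o=(0,1)$. The hypersurface $Y$ is a smooth graph over the equator. If $h$
is the support function of a convex body, then $Y$ bounds the polar body.

\begin{lemma}\label{polar}
Let $\eps=1$ and let $h$ be an admissible solution of \eqref{PDE}. Then $Y$ has
principal curvatures $r$, and it solves \eqref{BGL} in the hemisphere centred
at $-o$, up to tangential motion.
\end{lemma}

\begin{proof}
We have $\langle X,Y\rangle=\langle X,dY\rangle=0$, so $X$ is the unit normal
of $Y$ pointing away from $-o$. A direct computation gives
\[
\langle dX,dY\rangle=\frac{R[h]}\Lambda,\qquad
\langle dY,dY\rangle=\frac{B^{-1}}\Lambda,\qquad
\langle Y_t,X\rangle=-\frac{h_t}\Lambda=\frac yP-w .
\]
Finally, $y=\langle Y,-o\rangle$ and $w=\langle X,o\rangle$ are the functions
$\lambda'$ and $u$ of the hypersurface $Y$ with respect to $-o$.
\end{proof}

For $\eps=1$ we parametrize $Y$ so that it moves in the normal direction, and
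let $g$, $\nabla$ and $(r^i_j)$ be its metric, connection and Weingarten map.
For $\eps=0$ we let $g=g_{\Sn}$, $\nabla=\bar\nabla$ and $(r^i_j)=R[h]$; then
$y=h$ and $w=1$. In both cases $r_{ij}$ is a Codazzi tensor. The usual formulas
for hypersurfaces of the sphere \cite{Ge} and for support functions read, in an
orthonormal frame,
\begin{gather}
y_{ij}=wr_{ij}-y\delta_{ij},\qquad w_i=-\eps r_{ij}y_j,\qquad
w^2+\eps(y^2+|\nabla y|^2)=1,\label{static}\\
y_t=wf,\qquad w_t=-\eps\big(yf+\langle\nabla y,\nabla f\rangle\big),\qquad
\partial_tr^i_j=f_{ij}+f\big(\delta_{ij}+\eps(r^2)_{ij}\big).\label{dynamic}
\end{gather}
Where $r_{ij}$ is diagonal, we also have the Simons identity
\begin{equation}\label{Simons}
r_{ii;11}=r_{11;ii}+(1+\eps r_1r_i)(r_i-r_1).
\end{equation}
Write $P^{ij}=\partial P/\partial r_{ij}$, let $P_i$, $P_{ij}$ be the covariant
derivatives of $P$, and set
\[
a=\frac y{P^2},\qquad
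\cL=\partial_t-aP^{ij}\nabla_i\nabla_j+\eps\langle\nabla y,\nabla\,\cdot\,\rangle .
\]

\begin{lemma}\label{evol}
An admissible solution of \eqref{PDE} satisfies
\begin{align}
\cL y&=w^2-\frac{2wy}P+ay\cP+\eps|\nabla y|^2,\label{Ly}\\
\cL w&=\eps\Big(\frac{|\nabla y|^2}P+aw(\cQ-P^2)\Big),\label{Lw}\\
\cL P&=\frac2{P^2}P^{ij}y_iP_j-\frac{2y}{P^3}P^{ij}P_iP_j
+w(\cP-1)-\frac{\eps y}P(\cQ-P^2),\label{LP}
\end{align}
and
\begin{equation}\label{Lr}
\begin{split}
\partial_tr^i_j+\eps y_pr_{ij;p}={}&aP_{ij}+\frac{y_iP_j+y_jP_i}{P^2}
-\frac{2y}{P^3}P_iP_j\\
&+w\Big(\delta_{ij}-\frac{r_{ij}}P\Big)
+\eps y\Big(r_{ij}-\frac{(r^2)_{ij}}P\Big).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{static} and the Codazzi equation,
\begin{align*}
w_{ij}&=-\eps\big(y_pr_{ij;p}+w(r^2)_{ij}-yr_{ij}\big),\\
\Big(\frac yP\Big)_{ij}&=\frac{wr_{ij}-y\delta_{ij}}P
-\frac{y_iP_j+y_jP_i}{P^2}-aP_{ij}+\frac{2y}{P^3}P_iP_j .
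\end{align*}
Inserting these and $f=w-y/P$ into the last equation of \eqref{dynamic} gives
\eqref{Lr}. Contracting \eqref{Lr} with $P^{ij}$ and using $P^{ij}r_{ij}=P$
gives \eqref{LP}. Furthermore,
\[
P^{ij}y_{ij}=wP-y\cP,\qquad
P^{ij}w_{ij}=-\eps\big(\langle\nabla y,\nabla P\rangle+w\cQ-yP\big),
\]
and $\nabla f=\nabla w-\nabla y/P+a\nabla P$. With the first two equations of
\eqref{dynamic}, these give \eqref{Ly} and \eqref{Lw}.
\end{proof}

\section{The initial data}

In this section $\eps\in\{-1,0,1\}$ and $1\leq l<k\leq n$. We construct an
admissible support function at which \eqref{PDE} points out of the cone of
support functions. We write $h_L$ for the Euclidean support function of a
convex set $L$ in the projective model.

\begin{lemma}\label{edge}
Let $K_1\subset\N$ be a compact convex body with strictly convex boundary. Let
$H$ be a closed half-space whose boundary $\Pi$ meets the interior of $K_1$,
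and suppose that $o$ is an interior point of $L=K_1\cap H$. Then there are
$z_*\in\Sn$ and $\xi\in\R^{n+1}$ such that, near $z_*$, the function $h_L$ is
smooth and admissible, $R[h_L]$ has rank $n-1$, and
\begin{equation}\label{out}
D^2h_L(z_*)(\xi,\xi)=0,\qquad D^2\big(\Phi[h_L]\big)(z_*)(\xi,\xi)<0 .
\end{equation}
\end{lemma}

\begin{proof}
The edge $\Sigma=\partial K_1\cap\Pi$ is a closed strictly convex hypersurface
of the totally geodesic hyperplane $\Pi$. With respect to $\bar g$, let
$\mathbf n$ be the outer unit normal of $H$, let $\eta$ be the outer unit
normal of $\Sigma$ in $\Pi$, and let
$\hat\kappa=(\hat\kappa_1,\dots,\hat\kappa_{n-1})$ be the principal curvatures
of $\Sigma$ in $\Pi$, with principal directions $e_i$. The outer unit normals of
$L$ at $x\in\Sigma$ are
\[
\nu_\theta=\cos\theta\,\mathbf n+\sin\theta\,\eta,\qquad
0\leq\theta\leq\theta_0(x),
\]
where $\theta_0:\Sigma\to(0,\pi)$ is continuous.

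The normals with $0<\theta<\theta_0(x)$ correspond to an open subset of $\Sn$.
On this set $h_L$ agrees with the support function of the face $K_1\cap\Pi$, so
it is smooth there. Since $\mathbf n$ is parallel along $\Pi$, the covariant
derivative of $\nu_\theta$ along $e_i$ is $\hat\kappa_i\sin\theta\,e_i$. When
$\theta$ varies, the normal turns at unit speed and $x$ does not move. The
numbers $r_i$ are the eigenvalues of the map which sends the derivative of the
normal to the derivative of the point. This is their definition for the
strictly convex hypersurfaces given locally by $h_L+s$, $s>0$, and it persists
as $s\to0$. Hence
\[
r=\Big(0,\frac1{\hat\kappa_1\sin\theta},\dots,\frac1{\hat\kappa_{n-1}\sin\theta}\Big).
\]
So $R[h_L]$ has rank $n-1$. By Lemma \ref{edgeF}, $h_L$ is admissible on this
set and
\[
\frac1{P(r)}=\gamma\hat F(x)\sin\theta,\qquad
\hat F=\Big(\frac{\hat E_{k-1}(\hat\kappa)}{\hat E_{l-1}(\hat\kappa)}\Big)^{\frac1{k-l}}
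\geq\frac{\hat E_{k-1}(\hat\kappa)}{\hat E_{k-2}(\hat\kappa)},
\]
where the inequality comes from Proposition \ref{Newton}.

For fixed $x\in\Sigma$, the speed is therefore
\[
f(\theta)=\lambda'-\gamma\hat F\,u(\theta)\sin\theta,\qquad
u(\theta)=\langle V,\mathbf n\rangle\cos\theta+\langle V,\eta\rangle\sin\theta .
\]
Using $u''=-u$, we find
\begin{equation}\label{fpp}
f''+f=\lambda'-\gamma\hat F\big(2u'\cos\theta-u\sin\theta\big)
\ \longrightarrow\ \lambda'-2\gamma\hat F\langle V,\eta\rangle
\quad\mbox{as }\theta\to0 .
\end{equation}

Next we choose the point $x$. The covariant derivative of $V$ is $\lambda'$
times the identity. Because $\Pi$ is totally geodesic, the same holds on $\Pi$
for the tangential part of $V$. The Minkowski formula for $\Sigma\subset\Pi$
(see \cite{GL15}) thus gives
\[
\int_\Sigma\lambda'\hat E_{k-2}=\int_\Sigma\langle V,\eta\rangle\hat E_{k-1}.
\]
Hence $\langle V,\eta\rangle\hat E_{k-1}\geq\lambda'\hat E_{k-2}>0$ at some
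$x_*\in\Sigma$. At this point $\hat F\langle V,\eta\rangle\geq\lambda'$, so the
limit in \eqref{fpp} is at most $(1-2\gamma)\lambda'<0$. Fix
$\theta_*\in(0,\theta_0(x_*))$ with $(f''+f)(\theta_*)<0$.

Let $p(\theta)\in\R^{n+1}$ be the covector which is $\bar g$-dual to
$\nu_\theta$ at $x_*$. Then $p''=-p$ and $p$ has $\bar g$-length one. Since
$\Lambda$ is the $\bar g$-length of $z$, the homogeneous extensions satisfy
\[
h_L(p(\theta))=p(\theta)\cdot x_*,\qquad \Phi[h_L](p(\theta))=f(\theta).
\]
For any $G$ of homogeneity one, Euler's identity gives
$(G\circ p)''+G\circ p=D^2G(p)(p',p')$. Thus \eqref{out} holds with
$z_*=p(\theta_*)/|p(\theta_*)|$ and $\xi=p'(\theta_*)$.
\end{proof}

\begin{remark}\label{disc}
The sign is easy to check when $\eps=0$, $n=k=2$ and $l=1$. For a surface of
revolution, with $\theta$ the angle between the normal and the axis,
\eqref{PDE} reads
\[
h_t=1-\frac{2h}{r_1+r_2},\qquad r_1=h''+h,\qquad r_2=h+h'\cot\theta .
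\]
A circular edge of radius $1$ at height $b$ has $h=\sin\theta+b\cos\theta$, so
$r_1=0$ and $r_2=1/\sin\theta$. Hence $h_t=\cos2\theta-b\sin2\theta$ and
$\partial_tr_1=-3(\cos2\theta-b\sin2\theta)$, which is negative for small
$\theta$.
\end{remark}

The function $h_L$ is not smooth on all of $\Sn$. We now smooth it without
changing its Taylor series at $z_*$.

\begin{lemma}\label{smooth}
In the situation of Lemma \ref{edge}, there are admissible functions
$h_*\in C^\infty(\Sn)$, arbitrarily close to $h_L$ in $C^0$, such that
$R[h_*]>0$ on $\Sn\setminus\{z_*\}$ and $h_*-h_L$ vanishes to infinite order at
$z_*$. In particular, \eqref{out} holds with $h_*$ in place of $h_L$.
\end{lemma}

\begin{proof}
Take $\phi\in C^\infty(\R)$ which is positive on $(0,1)$ and zero elsewhere.
The function
\[
\omega(p)=\int_0^1\big(|p|-(1+s)\,p\cdot z_*\big)_+\,\phi(s)\,ds
\]
is convex and homogeneous of degree one. On $\Sn$ it depends only on
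$c=z\cdot z_*$. It is affine in $c$ for $c<1/2$. For $c>0$ it equals
$c\,\Psi(1/c-1)$, where $\Psi(t)=\int(t-s)_+\phi(s)\,ds$ is smooth and flat at
$0$. So $\omega$ is smooth on $\Sn$ and vanishes to infinite order at $z_*$.
Near any $z\neq z_*$, the expression in parentheses is positive for all $s$ in
some interval $(0,s_0)$. There $\omega$ is the sum of a convex function and a
positive multiple of $|p|$. Hence $R[\omega]>0$ on $\Sn\setminus\{z_*\}$.

Let $U$ be a neighbourhood of $z_*$ on which $h_L$ is smooth, and let
$\chi\in C_c^\infty(U)$ equal $1$ near $z_*$. Let $h^{\sigma}$ be the standard
regularizations of $h_L$ \cite[Theorem 3.4.1]{Sch}. They are smooth support
functions, and as $\sigma\to0$ they converge to $h_L$ uniformly on $\Sn$ and
smoothly on compact subsets of $U$. For small $\beta>0$ put
\[
h_*=\chi h_L+(1-\chi)h^{\sigma}+\beta\omega .
\]
Where $\chi$ is locally constant, $R[h_*]\geq\beta R[\omega]$. The support of
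$d\chi$ is a compact subset of $U\setminus\{z_*\}$, and on it $R[h_*]$ converges
uniformly to $R[h_L]+\beta R[\omega]>0$ as $\sigma\to0$. So for $\sigma$ small
in terms of $\beta$, we have $R[h_*]>0$ away from $z_*$.

At $z_*$ the matrix $R[h_*]=R[h_L]$ is nonnegative of rank $n-1$. Thus $h_*$ is
the support function of a body close to $L$, and
$r\in\Gamma_{n-1}\subset\Gamma_m$ everywhere. Hence $h_*$ is admissible.
Finally, \eqref{out} involves only derivatives of order at most four at $z_*$.
\end{proof}

\section{$C^0$ estimate and the gradient estimate}

In this section and the next we work under the assumptions of Theorem
\ref{Main2}. Let $h$ be the admissible solution of \eqref{PDE} which starts
from the support function of $M_0$, on its maximal interval. Positive constants
$c$ and $C$ may depend on $M_0$ and $\rho_\pm$, but not on $t$. We put
\[
y_\pm=\lambda(\rho_\pm),\qquad w_-=\lambda'(\rho_+),\qquad d=y_+^2-y_-^2 .
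\]

\begin{lemma}\label{C01}
We have $y_-\leq y\leq y_+$, $w_-\leq w\leq1$ and $|\nabla y|^2\leq d$.
\end{lemma}

\begin{proof}
At $t=0$, $y$ is $\lambda$ of the distance from $o$ to a tangent hyperplane of
$M_0$, and $w=\lambda'(\rho)$. So the first two bounds hold initially. At a
spatial maximum of $y$, \eqref{static} gives $wr_{ij}\leq y\delta_{ij}$. Hence
$P\leq y/w$ and $y_t=wf\leq0$. In the same way $y_t\geq0$ at a spatial minimum.
This proves the bounds for $y$.

If $\eps=1$, then $\cL w\geq0$ by \eqref{Lw} and Lemma \ref{traces}. So
$w\geq w_-$, and $|\nabla y|^2=1-w^2-y^2\leq d$ by \eqref{static}.

If $\eps=0$, put $q=\frac12(y^2+|\nabla y|^2)=\frac12|x|^2$. Then
$q_t=yf+\langle\nabla y,\nabla f\rangle$ and
$q_{ij}=y_pr_{ij;p}+(r^2)_{ij}-yr_{ij}$. Therefore
\[
\cL q=-\frac{|\nabla y|^2}P-a(\cQ-P^2)\leq0 .
\]
So $2q\leq\rho_+^2$, and again $|\nabla y|^2\leq d$.
\end{proof}

\section{$C^2$ estimate}

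\subsection{Bounds for the Hessian quotient}

For covectors we write $\langle\alpha,\beta\rangle_P=P^{ij}\alpha_i\beta_j$.
With $\zeta=\nabla\log P$, equation \eqref{LP} becomes
\begin{equation}\label{LlogP}
\cL\log P=a\Big(\frac2y\langle\nabla y,\zeta\rangle_P-|\zeta|_P^2\Big)
+\frac{w(\cP-1)}P-\eps a(\cQ-P^2).
\end{equation}

\begin{lemma}\label{Pbound}
We have $c\leq P\leq C$.
\end{lemma}

\begin{proof}
Consider a spatial maximum of $\log(P/y)$. There $\zeta=\nabla y/y$. By
\eqref{Ly},
\[
\cL\log y\geq\frac{w^2}y-\frac{2w}P+a\frac{|\nabla y|_P^2}{y^2}.
\]
Subtracting this from \eqref{LlogP}, the gradient terms cancel, and Lemma
\ref{traces} gives
\[
\cL\log\frac Py\leq\frac{(m+1)w}P-\frac{w^2}y .
\]
The right side is negative if $P/y>(m+1)/w_-$. This proves the upper bound.

If $\eps=0$, then \eqref{LP} shows that $\min P$ is nondecreasing, which is the
lower bound. So let $\eps=1$. The last term of \eqref{LlogP} now has the wrong
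sign, and $\cQ/P^2$ is unbounded in $\Gamma_m$. Set
\[
w_0=\frac{w_-}2,\qquad \psi=w-w_0\geq w_0,\qquad A=\frac2{y_-},\qquad
\varphi(y)=\log\Big(A-\frac1y\Big),
\]
and $b=Ay-1$. Then $1\leq b\leq A$, and
\begin{equation}\label{phi}
y\varphi'=\frac1b,\qquad \frac1y+\varphi'=\frac Ab,\qquad
\varphi''+(\varphi')^2+\frac{2\varphi'}y=0 .
\end{equation}
We use the test function
\[
Z=\log P+\log\psi+\varphi(y).
\]
With $\alpha=\nabla\log\psi$, equations \eqref{Lw} and \eqref{Ly} give
\begin{align*}
\cL\log\psi&\geq a|\alpha|_P^2+\frac w\psi\,a(\cQ-P^2),\\
\cL\varphi(y)&\geq\frac{a\cP}b-\frac{2w}{bP}-a\varphi''|\nabla y|_P^2 .
\end{align*}

At a spatial minimum of $Z$ we have $\zeta=-\alpha-\varphi'\nabla y$. Choose a
frame in which $r_{ij}$ is diagonal, so that $\alpha_i=-r_iy_i/\psi$ by
\eqref{static}. By \eqref{phi}, the gradient terms in $\cL Z$, divided by $a$,
add up to
\begin{align*}
\frac2y\langle\nabla y,\zeta\rangle_P-|\zeta|_P^2+|\alpha|_P^2
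-\varphi''|\nabla y|_P^2
&=-2\Big(\frac1y+\varphi'\Big)\langle\alpha,\nabla y\rangle_P\\
&=\frac{2A}{b\psi}\sum_iP^{ii}r_iy_i^2 .
\end{align*}
We also have $\frac w\psi-1=\frac{w_0}\psi\leq1$, $aP^2=y\leq1$ and
$\cP\geq1$. Therefore
\[
\cL Z\geq a\sum_iP^{ii}\Big(\frac{w_0}\psi r_i^2+\frac{2A}{b\psi}r_iy_i^2
+\frac1b\Big)-1-\frac2P .
\]
Minimize each bracket over $r_i\in\R$, and use $y_i^2\leq d$, $b\geq1$ and
$\psi\geq w_0$. The bracket is at least
\[
\frac1b-\frac{A^2d^2}{b^2\psi w_0}\geq\frac{1-\vartheta^2}b,\qquad
\vartheta=\frac{Ad}{w_0}=\frac{4d}{y_-w_-}.
\]
Assumption \eqref{pinch} says exactly that $\vartheta<1$. Hence
\[
\cL Z\geq\frac{(1-\vartheta^2)\,y_-}{A\,P^2}-1-\frac2P ,
\]
which is positive when $P$ is small. Since $Z-\log P$ is bounded, the maximum
principle gives a lower bound for $Z$, and so for $P$.
\end{proof}

\subsection{$C^2$ estimate}

\begin{lemma}\label{C2}
The vector $r$ stays in a fixed compact subset of $\Gamma_m$.
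\end{lemma}

\begin{proof}
In this proof $r_1$ denotes the largest eigenvalue, so that $r_1\geq P$. Suppose
that the maximum of $r_1/w$ over $[0,t_0]$ is attained at a positive time.
Choose a frame which diagonalizes $r_{ij}$ at that point. As usual, we may
compute as if the component $r^1_1$ were a scalar function. Concavity of $P$
and \eqref{Simons} give
\[
P_{11}\leq P^{ii}r_{11;ii}+\sum_iP^{ii}(1+\eps r_1r_i)(r_i-r_1)
\leq P^{ii}r_{11;ii}+\eps\big(r_1\cQ-r_1^2P\big).
\]
By Lemmas \ref{C01} and \ref{Pbound},
\[
\frac{2y_1P_1}{P^2}-\frac{2yP_1^2}{P^3}\leq\frac{y_1^2}{2yP}\leq C .
\]
Inserting both inequalities into \eqref{Lr}, we obtain
\[
\frac{\cL r^1_1}{r_1}\leq\eps\Big(a\cQ+y-\frac{2yr_1}P\Big)-\frac wP+\frac C{r_1}.
\]
On the other hand, \eqref{Lw} gives $\cL w/w\geq\eps(a\cQ-y)$. At the maximum
point $\nabla\log r^1_1=\nabla\log w$, so
\[
0\leq\cL\log\frac{r^1_1}w\leq2\eps y\Big(1-\frac{r_1}P\Big)-\frac wP+\frac C{r_1}
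\leq-c+\frac C{r_1}.
\]
Thus $r_1\leq C$. Since $E_1(r)>0$, all the $r_i$ are bounded. Finally,
$E_j(r)\geq P^j\geq c$ for $1\leq j\leq m$ by Lemmas \ref{traces} and
\ref{Pbound}.
\end{proof}

\section{The proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{Main}]
Approximate $K$ by a body $K_1$ with strictly convex boundary, and cut off a
small cap by a hyperplane. This gives a body $L$ as in Lemma \ref{edge},
arbitrarily close to $K$. Choose $h_*$ as in Lemma \ref{smooth}, so that it is
the support function of a body at distance less than $\delta/2$ from $K$. Let
$h_*(\cdot,t)$ be the solution of \eqref{PDE} given by Lemma \ref{local}.

By \eqref{out}, the function $t\mapsto D^2h_*(z_*,t)(\xi,\xi)$ vanishes at $t=0$
and has negative derivative there. At $t=0$ the second smallest eigenvalue of
$R[h_*]$ is positive on all of $\Sn$. So we can fix $\tau\in(0,\delta)$ such
that $h=h_*$ has the following properties:
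\begin{enumerate}
\item[(i)] $h$ is an admissible solution on $\Sn\times[0,\tau]$, and $R[h]$ has
at least $n-1$ positive eigenvalues at every point of this set;
\item[(ii)] $R[h]$ has a negative eigenvalue at $(z_*,\tau)$.
\end{enumerate}
By Lemma \ref{local}, (i) and (ii) hold for every solution whose initial value
$h_0$ lies in a small $C^3$-neighbourhood of $h_*(\cdot,0)$. Consider those $h_0$
in this neighbourhood for which $R[h_0]>0$. They form an open set, which is
nonempty because it contains $h_*(\cdot,0)+s$ for small $s>0$. After shrinking
the neighbourhood, each of them is the support function of a strictly convex
hypersurface $M_0$ which encloses $o$ and bounds a body at distance less than
$\delta$ from $K$.

Fix such an $h_0$ and let $h$ be the corresponding solution. By (ii), there is
a first time $T\in(0,\tau)$ at which $R[h]$ is degenerate at some point $z_1$.
On $[0,T)$ the function $h$ describes a strictly convex solution $M_t$ of
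\eqref{flow}. Any smooth solution of \eqref{flow} starting from $M_0$ has a
support function solving \eqref{PDE} for as long as it is strictly convex and
encloses $o$. By uniqueness it coincides with $M_t$ before time $T$.

The matrix $B^{1/2}R[h]B^{1/2}$ is smooth on $\Sn\times[0,\tau]$, and its
smallest eigenvalue vanishes at $(z_1,T)$. So this eigenvalue is at most
$C(T-t)$ at $(z_1,t)$. This proves \eqref{rate}, and it shows that $M_t$ cannot
be extended smoothly to time $T$. By (i) and compactness, the other $n-1$ radii,
$P=1/F$ and $y=u$ stay between two positive constants.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
Put $l=n-m$ and $k=l+1$, and regard $K$ as a body in the hemisphere centred at
$-o$. Its polar body is compact in the hemisphere centred at $o$ and contains
$o$ in its interior. Apply the preceding construction to this polar body, with
$\delta$ replaced by a smaller number. By Lemma \ref{polar}, the solution $h$
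yields a smooth solution $Y$ of \eqref{BGL} on $[0,\tau]$ with principal
curvatures $r$. It is strictly convex at $t=0$, and it has a negative principal
curvature at $t=\tau$ by (ii). Since polarity is continuous in the Hausdorff
metric, the initial hypersurface bounds a body close to $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
By Lemmas \ref{C01} and \ref{C2}, $h$ is bounded in $C^2(\Sn)$, it is bounded
below by a positive constant, and $r$ stays in a compact subset of $\Gamma_m$.
So \eqref{PDE} is uniformly parabolic along the solution, and it is concave by
Lemma \ref{local}. The estimate of Krylov \cite{Kr} and the Schauder estimates
bound all derivatives of $h$ uniformly in time. Hence the solution exists for
all $t\geq0$.

To prove convergence, regard $P$ as a function of symmetric matrices. It is
homogeneous of degree one and $P(I)=1$, so \eqref{static} gives
\[
wP-y=P(yI+\nabla^2y)-P(yI)=\tilde a^{ij}y_{ij},\qquad
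\tilde a^{ij}=\int_0^1P^{ij}(yI+s\nabla^2y)\,ds .
\]
The cone of admissible matrices is convex, so the segments in this integral
stay in a compact subset of it. Thus $\tilde a^{ij}$ is uniformly positive and
bounded. By \eqref{dynamic},
\[
y_t=\frac wP\,\tilde a^{ij}y_{ij}.
\]
In the fixed coordinate $z\in\Sn$, this is a linear uniformly parabolic
equation with bounded coefficients and no zeroth order term. Apply the
Krylov-Safonov Harnack inequality \cite{Kr} to $\max y(\cdot,t)-y$ and to
$y-\min y(\cdot,t)$ on $\Sn\times[t,t+1]$. It follows that
\[
\operatorname{osc}y(\cdot,t+1)\leq(1-c)\operatorname{osc}y(\cdot,t).
\]
Since $\max y$ is nonincreasing and $\min y$ is nondecreasing, $y$ converges
exponentially to a constant in $[y_-,y_+]$. So $h$ converges exponentially to a
positive constant, and by interpolation it does so in $C^\infty$. In particular
$R[h]>0$ for large $t$, which proves the last assertion.
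\end{proof}

\end{document}
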